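# The tile complexity of squares at every temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a constant factor, how many tile types the two-handed assembly model needs to build all squares of side at most $M$ at temperature at most $\theta$. For unrestricted temperature the answer is $\Theta(\sqrt{\alpha(M)})$, where $\alpha$ is the inverse Ackermann function. This improves the best known upper bound, $O(\log^* M)$, and shows that no constant number of tile types suffices. In contrast, one fixed set of 21 tile types builds every square of side at least 5 when the temperature is a suitable power of the assembly size. This answers the central open question of Fekete, Schweller and Winslow on size-dependent assembly.

## 1. Introduction

The benchmark problem of tile self-assembly is to build an $N\times N$ square from few tile types. At bounded temperature, $\Theta(\log N/\log\log N)$ types are necessary and sufficient for almost all $N$ (Rothemund and Winfree [7]; Adleman, Cheng, Goel and Huang [1]). Much later work asks how far temperature can replace tile types.

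If the temperature changes over time, $O(1)$ types suffice (Kao and Schweller [6]). Fekete, Schweller and Winslow [5] obtained $O(1)$ types with a temperature that is a specially engineered step function of assembly size. Their central open question was whether physically natural temperature functions, such as $cn^\delta$ with varying $c,\delta$, give the same control.

The most basic case is a constant temperature, with the temperature and glue strengths free to depend on $N$. This is the standard two-handed model (2HAM) [2]. The following was known.

- Schweller, Winslow and Wylie [8] built squares from $O(2^{\log^*N})$ types.
- Chalk, Luchsinger, Schweller and Wylie [3] built arbitrary shapes from $O(1)$ types, but only up to scaling, which does not control the side of a square.
- The best bound for exact squares is $O(\log^*N)$, from a December 2026 preprint [9]. We know that work only through its stated bound, and use nothing from it.

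We know of no previous superconstant lower bound at unrestricted temperature. The usual counting argument fails, because glue strengths can hold arbitrarily many bits.

Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{(x)}(x)$, where the superscript denotes iteration. Thus $F_1(x)=2x$ and $F_2(x)=x2^x$. Put $A(k)=F_k(k)$ and $\alpha(N)=\min\{k:A(k)\ge N\}$. Logarithms are base 2. Let $K(N,\theta)$ be the least number of tile types in a 2HAM system of temperature at most $\theta$ that uniquely assembles an $N\times N$ square.

**Theorem 1.** For all $M\ge4$ and $2\le\theta\le\infty$,
$$\max_{N\le M}K(N,\theta)=\Theta\!\left(\sqrt{\alpha(M)}+\frac{\log M}{\log(\theta\log M)}\right),$$
with absolute implied constants. The second term is $0$ when $\theta=\infty$.

In particular, every square can be built from $O(\sqrt{\alpha(N)})$ tile types, and for large $N$ temperature $N^\varepsilon$ suffices, for any fixed $\varepsilon>0$. Infinitely many squares need $\Omega(\sqrt{\alpha(N)})$ types at every temperature.

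**Theorem 2.** There is a set of 21 tile types, with fixed glue strengths, such that for every $N\ge5$ there is $\delta>0$ with the following property. Under the temperature function $\tau(n)=\lceil10n^\delta\rceil$, the only terminal assembly is an $N\times N$ square, and it can be reached from every producible assembly.

The square root in Theorem 1 has a short explanation. The strengths of $O(d)$ glues can store $d^2$ integers of unrelated magnitudes, and an assembly can read them in turn as it grows. Each integer buys one level of the Ackermann hierarchy. Conversely, $d$ glue strengths can influence assembly at only $O(d^2)$ scales.

Section 3 proves the lower bound, Sections 4–6 the upper bound, and Section 7 proves Theorem 2.

## 2. The model

A tile type is a unit square with a glue on each side. Each glue has a nonnegative integer strength, and unspecified sides carry a null glue of strength 0. An assembly is a finite placement of tiles in $\mathbb Z^2$, taken up to translation. Adjacent tiles form a *bond* when their abutting glues are equal and have positive strength.

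Single tiles are *producible*. If two producible assemblies can be placed disjointly so that the bonds between them have total strength at least the temperature $\tau$, they *combine*, and their union is producible. A producible assembly is *terminal* if it combines with nothing. A system *uniquely assembles* $\Omega$ if $\Omega$ is terminal and every producible assembly can grow into $\Omega$.

We use a standard observation (compare Doty [4]).

**Lemma 3.** If $\Omega$ is producible and every producible assembly is a subassembly of $\Omega$, then the system uniquely assembles $\Omega$.

*Proof.* Clearly $\Omega$ is terminal. Let $X\subsetneq\Omega$ be producible. In a binary tree of combinations producing $\Omega$, take a lowest node that is neither contained in $X$ nor disjoint from it. One child lies in $X$ and the other is disjoint from $X$. The latter combines with $X$ inside $\Omega$. Repeat. ∎

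## 3. The lower bound

Write $\|a\|$ for the maximum norm. For $d\ge1$ put
$$R=d(d+3)/2,\qquad E(x)=3(d+1)!\,x^{d+1}.$$

**Lemma 4 (few scales).** Let $g\in\mathbb R_{\ge0}^d$, $\tau>0$, and $U=\{a\in\mathbb N^d:a\cdot g\ge\tau\}$. There are positive integers $x_1\le\dots\le x_r$, with $r\le R$, such that the norm of every coordinatewise minimal element of $U$ lies in some interval $[x_i,E(x_i)]$.

*Proof.* Coordinates of weight zero vanish in minimal elements. Discard them and sort the rest so that $g_1\ge g_2\ge\dots>0$. Let class $j$ consist of the minimal elements whose last nonzero coordinate is $j$. By minimality, each $a$ in this class satisfies
$$0\le a\cdot g-\tau<g_j.$$
List the class by nondecreasing norm. Call an element *new* if it is outside the affine hull of its predecessors. Class $j$ has at most $j+1$ new elements, so there are at most $R$ in all. Their norms will be the $x_i$.

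Suppose $b$ in class $j$ is not new. Let $a^1,\dots,a^m$ be the new elements before it, and put $x=\|a^m\|\le\|b\|$. The polyhedron
$$\Big\{\lambda\in\mathbb R^m:\ \sum\lambda_i=1,\ \sum\lambda_ia^i\ge0\Big\}$$
contains no line, since the $a^i$ are affinely independent. By Cramer's rule, each vertex has $|\lambda_i|\le(m-1)!\,x^{m-1}$, and hence $\|\lambda\|_1\le C:=(d+1)!\,x^d$.

Every point of the polyhedron is a convex combination of vertices plus a recession vector. Therefore
$$b=\sum\lambda_ia^i+e,\qquad \sum\lambda_i=1,\qquad\|\lambda\|_1\le C,$$
where $e\ge0$ is supported on the first $j$ coordinates. Then
$$g_j\|e\|_1\le e\cdot g=(b\cdot g-\tau)-\sum\lambda_i(a^i\cdot g-\tau)\le(1+C)g_j.$$
So $\|b\|\le Cx+C+1\le E(x)$. ∎

**Proposition 5.** For every $t\ge1$ there is $N\le A(32t^2)$ such that no system with at most $t$ tile types has a largest producible assembly of exactly $N^2$ tiles.

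*Proof.* Put $d=4t$ and name the glues $1,\dots,d$. Ignoring strengths, there are at most $d^d$ tile sets $T$.

The *contact vector* of two disjoint assemblies counts the matching edges between them, glue by glue. For an upward closed set $V\subseteq\mathbb N^d$, let $(T,V)$ be the process in which two assemblies combine when their contact vector lies in $V$. Its *size* is the supremum of the sizes of its producible assemblies. Size is monotone in $V$. An actual system is a pair $(T,U)$ with $U$ as in Lemma 4.

Let $\mathcal F_{-1}=\emptyset$, and let $\mathcal F_0$ consist of the pairs $(T,\emptyset)$. For $i\ge0$, obtain $\mathcal F_{i+1}$ from $\mathcal F_i$ as follows. For each $(T,V)\in\mathcal F_i$ of finite size $s$, add all pairs $(T,V')$ such that $V'\supseteq V$ and $V'$ is generated by vectors of norm at most $E(4s)$.

*Step 1: if an actual system $(T,U)$ has finite size, some member of $\mathcal F_R$ has that size.*

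Take $x_1,\dots,x_r$ from Lemma 4. Let $V_0=\emptyset$, and let $V_i$ be generated by the minimal elements of $U$ of norm at most $E(x_i)$. Thus $V_r=U$.

Suppose $(T,V_i)\in\mathcal F_i$ has size $s$ smaller than that of $(T,U)$. Then two of its producible assemblies have a contact vector in $U\setminus V_i$. This vector has norm at most $4s$. It dominates a minimal element of $U$ outside $V_i$, whose norm is at least $x_{i+1}$. Hence $x_{i+1}\le4s$ and $(T,V_{i+1})\in\mathcal F_{i+1}$. Step 1 follows by induction.

*Step 2: these sizes leave a gap.*

Call an interval *$i$-free* if it contains the size of no member of $\mathcal F_i$. Suppose $(x,y]$ is $(i-1)$-free. A member of $\mathcal F_i$ with size in $(x,y]$ either lies in $\mathcal F_0$ or was derived from a member of size at most $x$. Either way, its set $V$ is generated by vectors of norm at most $E(4x)$. The number of such members is at most
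$$W(x)=d^d\,2^{(E(4x)+1)^d}.$$
For $x\ge x^*:=\max(d,16)$ we have $W(x)<2^{2^{2^x}}\le F_3(x)$. So for $k\ge2$,
$$F_{k+2}(x)\ge F_{k+1}(F_{k+1}(x))\ge F_k^{(W(x)+1)}(x).$$
Thus an $(i-1)$-free interval $(x,F_{k+2}(x)]$ contains $W(x)+1$ disjoint intervals of the form $(x',F_k(x')]$. One of them is $i$-free.

Start with $(x^*,F_{2R+4}(x^*)]$ and apply this for $i=0,\dots,R$. We obtain an $R$-free subinterval $(x,F_2(x)]$, which contains a perfect square $N^2$. Both $2R+4$ and $x^*$ are at most $32t^2$, so $N\le A(32t^2)$. ∎

Consequently
$$\max_{N\le M}K(N,\infty)\ge\sqrt{(\alpha(M)-1)/32}.$$
The proof also applies if several terminal assemblies of the same square shape are allowed.

For finite $\theta$ we add the counting argument of [7]. Strengths may be capped at the temperature, so there are at most $(4t)^{4t}(\theta+1)^{4t+1}$ systems with at most $t$ types. Building $M$ different squares therefore requires $t\log(t\theta)=\Omega(\log M)$. Hence $t=\Omega(\log M/\log(\theta\log M))$. This proves the lower bound in Theorem 1.

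## 4. Storing $N$ in glue strengths

Reading information from sums of glue strengths is an idea of [8] and [3]. Here we store $d^2$ numbers in $O(d)$ glues.

Fix an even $d\ge4$ and positive integers $m,B$. Put $D=d^2/2$ and $S=d^2+m$, and assume
$$D>\alpha(N),\qquad 2^D\le B\le N<B^m,\qquad m\le B.\tag{1}$$

### 4.1 Digits

We encode $N$ by digits $c_0,\dots,c_{S-1}$ with $0\le c_t<x_t$. Each bound $x_t$ is computable from the earlier digits.

Let $Y=\lfloor B^{1/D}\rfloor+1$. Then $B<Y^D$ and $2\le Y\le B^{2/D}$. Also $Y\le N\le A(D-1)<F_D(2)$.

Put $x_0=2$. For $t<D$, suppose $x_t\le Y<F_{D-t}(x_t)$. Let $c_t$ be the largest $c$ with $F_{D-t-1}^{(c)}(x_t)\le Y$, and set
$$x_{t+1}=F_{D-t-1}^{(c_t)}(x_t).$$
Then $c_t<x_t$, and the supposition holds for $t+1$. At the end $x_D\le Y<x_D+1$, so $x_D=Y$.

The next $D$ digits express $B$ in base $Y$, with $x_t=Y$. The last $m$ express $N$ in base $B$, with $x_t=B$.

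Decoding takes time $B^{O(1)}$. Indeed, direct recursive evaluation of $x_{t+1}$ has depth at most $D$. It has at most $Y$ leaves, because each leaf increases the running value by one.

### 4.2 Tables

We call the indices $t$ *stages*. Arrange the first $d^2$ stages row by row in a $d\times d$ table. Each remaining stage forms its own $1\times1$ table. Different tables use different glues. Put
$$\beta=2B^{13},\qquad\tau=3\beta.$$

Consider an $e\times e$ table, with digits $c_{ij}<x_{ij}$ for $0\le i,j<e$. Accumulate each column in mixed radix:
$$n_{ij}=n_{i-1,j}x_{ij},\qquad k_{ij}=k_{i-1,j}x_{ij}+c_{ij},\qquad n_{-1,j}=1,\quad k_{-1,j}=0.$$
Then $0\le k_{ij}<n_{ij}\le B$ and $c_{ij}=k_{ij}\bmod x_{ij}$. For stage $t=(i,j)$ we also write $n_t,k_t$.

Put $\mu_j=2k_{e-1,j}+1$ and $\nu_j=2n_{e-1,j}$. For every $i$,
$$k_{ij}<n_{ij}\mu_j/\nu_j<k_{ij}+1.$$
For $0\le k<n=n_{ij}$ define
$$\varphi_{ij}(k)=\mu_j\cdot nk+\nu_j\cdot\big(n^2-k(k+1)/2\big).$$
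Since $\varphi_{ij}(k)-\varphi_{ij}(k-1)=\mu_jn-\nu_jk$, this integer function has its unique maximum at $k=k_{ij}$.

Let $\Lambda=4(\max n_{ij})^3$. Then
$$0\le\varphi_{ij}(k)\le(\mu_j+\nu_j)n_{ij}^2\le\Lambda-1.\tag{2}$$
Moreover $\Lambda^e\le B^{13}=\beta/2$. For the large table this follows from $\Lambda^d\le4^dY^{3d^2}\le4^dB^{12}$.

The table has $4e+1$ *test glues*. Those of the last three kinds below are called *keys*.

| Glue | Strength |
|---|---|
| $u_j$ | $\Lambda^{e-1-j}\mu_j$ |
| $v_j$ | $\Lambda^{e-1-j}\nu_j$ |
| $z$ | $\beta$ |
| $p_i$ | $\beta-\sum_{l<e}\Lambda^{e-1-l}\varphi_{il}(k_{il})$ |
| $q_j$ | $\beta+\Lambda^{e-1-j}-1$ |

The *probe* of stage $t=(i,j)$ is the word
$$\pi_t=u_0^{n_{i0}^2}v_0^{n_{i0}^2}\cdots u_j^{n_{ij}^2}v_j^{n_{ij}^2}\;z\,p_i\,q_j.$$
Let $\ell_t$ be its length. Its three keys identify the stage.

For $0\le k<n_t$, *window $k$* is obtained from the probe by replacing some letters with the null glue. It keeps the keys. For each $l\le j$, it keeps the first $n_{il}\kappa$ copies of $u_l$ and the first $n_{il}^2-\kappa(\kappa+1)/2$ copies of $v_l$. Here $\kappa=k_{il}$ if $l<j$, and $\kappa=k$ if $l=j$.

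**Lemma 6.**

(a) Every test glue has strength strictly between $0$ and $\tau/2$.

(b) A probe with any one key removed has total strength less than $\tau$.

(c) Window $k$ of stage $t$ has total strength at least $\tau$ if and only if $k=k_t$.

(d) One fixed algorithm computes the probe and all windows of stage $t$ from $d,m,k_0,\dots,k_{t-1}$, and computes $N$ from $d,m,k_0,\dots,k_{S-1}$, in time $B^{O(1)}$.

*Proof.* By (2), the non-key letters of a probe total at most $\Lambda^e-1<\beta/2$. The same bound holds for the sum defining $p_i$. This gives (a). Any two of the three keys total less than $2\beta+\beta/2$, which gives (b).

The strength of window $k$, minus $\tau$, equals
$$\Lambda^{e-1-j}\big(\varphi_{ij}(k)-\varphi_{ij}(k_{ij})\big)+\Big[\Lambda^{e-1-j}-1-\sum_{l>j}\Lambda^{e-1-l}\varphi_{il}(k_{il})\Big].$$
By (2), the bracket lies in $[0,\Lambda^{e-1-j}-1]$. The first term is zero if $k=k_{ij}$ and at most $-\Lambda^{e-1-j}$ otherwise. This proves (c).

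The words of stage $t$ depend only on $x_0,\dots,x_t$ and the earlier answers $k_0,\dots,k_{t-1}$. So (d) follows from Section 4.1. ∎

## 5. The tile system

We grow towers $P_0,\dots,P_S$, all running the same program. At stage $t$, tower $P_t$ displays the probe on its west wall and stops. Each later tower displays all the windows on its east wall. The two can bind only at window $k_t$, and the later tower learns $k_t$ from the offset. The last tower learns $N$ and completes the square.

The towers use the standard zigzag simulation of a machine (compare [7]). As in [2], we use cooperatively attaching blocks to prevent growth without a seed.

### 5.1 Sweepers and blocks

A *sweeper* is a deterministic finite-state machine with a finite tape. In each round it does the following, as directed by its state.

1. It may print a test glue or a bit to the west.
2. It scans and rewrites the tape from west to east.
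3. It either halts, or reads a bit from the east, or appends between 0 and 4 blank cells and possibly prints a test glue to the east.
4. It scans and rewrites the tape from east to west, and may then halt.

Round $r\ge1$ occupies rows $2r$ and $2r+1$ of a *tower*. The first column carries an end marker L and the last an end marker R. The tape lies between them.

Towers are made of *blocks*. A block is a path of tiles joined by *internal* glues of strength $\tau$, each used nowhere else. Its first tile is its *root*. The root has exactly two *inputs*, and the other tiles have none. Inputs and *outputs* are *ordinary* glues, of strength $\tau/2$. Each state $\sigma$ has two ordinary glues, $\overrightarrow\sigma$ and $\overleftarrow\sigma$.

- A **forward tile** has inputs $\overrightarrow\sigma$ (west) and a tape symbol (south). It outputs the next state to the east and the new symbol to the north.
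- A **backward tile** is the mirror image, using $\overleftarrow\sigma$.
- An **east turn** appending $e$ cells is a rectangle of width $e+1$ and height 2. Its path runs east along the lower row and back along the upper row. Its inputs are $\overrightarrow\sigma$ (west) and R (south). It outputs $e$ blanks followed by R to the north, and the next state west of its last tile. A printed glue goes on the east side of its lower row.
- A **reading turn** is an east turn with $e=0$ whose second input is a bit (east) instead of R.
- A **west turn** is a vertical domino rooted at its lower tile, with inputs $\overleftarrow\sigma$ (east) and L (south). Its upper tile outputs the next state to the east and L to the north, and carries any printed glue on its west side. Printed bits are outputs.
- A **halting turn**, at either end, is just the root of a turn, with no outputs.

The **seed** is a special block with no inputs. It fills rows 0 and 1 to some width $w$, together with $(0,2)$. Its path runs from $(1,1)$ east to $(w-1,1)$, back along row 0, and up to $(0,2)$. It outputs the initial tape, the markers and the initial state. Thus all tiles of a tower are ordered along a single path.

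Finally, a **filler** is a vertical domino rooted at its upper tile. Its inputs are $f$ (west) and $f'$ (north). It outputs $f$ east of its root and $f'$ south of its lower tile. To support fillers, we add two kinds of outputs to towers:

- Every tile with no tile of its own tower beneath it outputs $f'$ to the south.
- The easternmost tile of every odd row outputs $f$ to the east, except in reading turns.

Every ordinary bond joins an output to an input. Every block carries at most one test glue.

### 5.2 The program

The initial tape has length a sufficiently large constant times $d+m$. It holds $d$ and $m$ in unary, and a *label* $s\in\{0,\dots,S\}$ in binary.

The $S+1$ seeds share tile types, which is the one exception to uniqueness of internal glues. Along the label, written most significant bit first, an internal glue records its position and whether the bits so far agree with those of $S$. We supply only tiles occurring in one of these seeds. This takes $O(d+m)$ types, and every internally bonded path of seed tiles is part of one of the seeds.

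For $t=0,\dots,S-1$, the sweeper does the following.

1. Simulate the algorithm of Lemma 6(d), one Turing machine step per round, appending one cell per round. Write two lists on the tape, with glue names in unary. The *east list* is windows $0,\dots,n_t-1$, concatenated. The *west list* is $\pi_t\,0^{(n_t-1)\ell_t}\,1$. Then compare $t$ with $s$ in one round.
2. If $t=s$, print the west list to the west, one letter per round. Halt at the end of the round that prints the final 1.
3. If $t<s$, print the east list to the east, one letter per round. Starting in the next round, read one bit per round until a 1 appears. Take $k_t$ to be the number of zeros read divided by $\ell_t$.
4. Double the width, appending one cell per round.

Steps 2 and 3 append nothing. Let $P_s$ be the tower obtained from label $s$ when each stage $t<s$ reads $k_t\ell_t$ zeros and then a 1. The label is consulted only in the comparison. Inserting an idle round if needed, all towers with $s\ge t$ therefore start printing stage $t$ in the same round $h_t$, at the same width $w_t$.

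After the last stage, $P_S$ computes $N$ as in step 1 and enters a *final phase*. In round $r$ it appends $\min(4,N-\text{width})$ cells. It halts at the east end if $N=2r+1$, and at the west end if $N=2r+2$.

This program needs $O(1)$ tape symbols and $O(d+m)$ states. To print, a sweep erases the next list entry while counting its length in the state. All other operations need only constantly many states.

In particular, separate tracks hold the round number and the width in binary, and one sweep can update them and compare them with $N$. These counters fit on the tape: before the final phase a tower of width $w$ has run only $O(Sw)$ rounds, and afterwards both are at most $N$. Thus there are $O(d+m)$ tile types in all.

From one stage to the next, $\max(h_t,w_t)$ at most doubles, up to an additive $B^{O(1)}$. So there is an absolute constant $C\ge1$ such that the final phase starts with round number and width at most $2^SB^C$. Assume
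$$2^SB^C\le N/8.\tag{3}$$
Then the width reaches $N$ before the last round, and the bounding rectangle of $P_S$ is exactly $N\times N$.

### 5.3 The target assembly

Define $\Omega_s$ recursively. Start with $P_s$. For each $t<s$, add a copy of $\Omega_t$ translated by $(w_t,\,2k_t\ell_t)$, and call its copy of $P_t$ a *child* of $P_s$. Fill the rest of the bounding rectangle of $P_s$ with fillers rooted in odd rows.

This is well defined. The copy of $\Omega_t$ occupies columns $[w_t,2w_t)$ and rounds $k_t\ell_t$ through $h_t+(n_t+k_t)\ell_t$, counting the seed as round 0. In these rounds $P_s$ has width at most $w_t$. Step 4 makes the column ranges of different copies disjoint, and puts them inside the bounding rectangle. The remaining cells pair up into vertical dominoes.

The child's probe abuts window $k_t$, letter for letter. The parent's reading turns abut $k_t\ell_t$ zeros followed by the 1. In particular, the child's top left tile abuts a reading turn.

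Our tile set consists of the types that occur in $\Omega_S$.

**Lemma 7.** Every $\Omega_s$ is producible.

*Proof.* Use induction on $s$, and grow $P_s$ block by block. After printing the windows of stage $t$, attach $\Omega_t$, using Lemma 6(c). It supplies the bits for the reading turns.

Once $P_s$ is complete, the top row and left column of the rectangle are present. Add the missing fillers from top to bottom and left to right. Each finds $f'$ to its north. It also finds $f$ to its west, since reading turns abut only children. ∎

**Lemma 8.** Suppose two outputs in $\Omega_s$ face the same cell and match the two inputs of a block type. Then $\Omega_s$ has a block of that type rooted at that cell.

*Proof.* For a tower block, one input is a state glue. A state output always faces the next root of its own tower. The state and the symbol or marker beneath that root determine the block, except at a reading turn, where the bit also matters. No bit faces an interior tape cell, since bits occur only on west walls.

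For a filler, the cell is in an odd row and inside the rectangle. If it belongs to no tower, it is a filler root. Suppose it belongs to a tower. The outputs $f,f'$ of a tower never face that tower itself, so neither the west nor the north neighbour of the cell belongs to the same tower. The cell is therefore the tower's top left tile. As it has a west neighbour, the tower is a child. That neighbour is then in a reading turn, which does not output $f$, a contradiction. ∎

### 5.4 Nothing else is producible

A *fragment* is a subpath of a block, other than a whole seed. An assembly $X$ is *anchored* if it is a subassembly of some $\Omega_s$ and satisfies the following. We call $P_s$ its *head*.

- **(A1)** $X$ meets the head. It meets each tower, if at all, in an initial segment containing the whole seed. It contains the root of every filler it meets.
- **(A2)** Every input in $X$ faces a tile of $X$.
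- **(A3)** If $X$ meets a tower other than the head, it contains that tower's whole probe, and every glue of that probe faces a tile of $X$.

**Lemma 9.** Every producible assembly is a fragment or is anchored.

*Proof.* Single tiles are fragments. We check the three kinds of combination.

*Two fragments.* If they share an internal bond, their union is a fragment or a whole seed, and a whole seed is anchored.

Otherwise they need at least two ordinary bonds, by Lemma 6(a). No fragment has two outputs facing the same cell. This is clear for rectangular blocks, and the seed's only such pair lies at the two ends of its path. So each fragment must feed an input of the other's root.

When one block feeds another, consider the vector from the first root to the second. Mutual feeding requires two opposite vectors. Fillers feed only fillers, with vector $(1,0)$ or $(0,-2)$. Between tower blocks the vector has positive vertical component, except when a forward or backward tile passes on its state. Opposite vectors would thus require a forward tile to pass its state to a backward tile, which has no such input. So this case is impossible.

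*A fragment $Z$ and an anchored $X\subseteq\Omega_s$.* If they share an internal bond, $Z$ continues a block already begun in $X$.

Otherwise they need two ordinary bonds. By (A2), these are the two inputs of the root of $Z$. By Lemma 8, $Z$ begins the block that $\Omega_s$ has there. If this is a tower block, its state input comes from the preceding tile of that tower. In both cases (A1)–(A3) are preserved.

*Two anchored assemblies $X\subseteq\Omega_s$ and $X'$.* By (A2), there is no ordinary bond between them. There is no internal bond either: by (A1), both would contain the first tile of the block concerned, and so would overlap. Hence all bonds use test glues.

West-facing test glues occur only in probes. By (A3), only the probe of a head can be exposed. It lies on the west side of its assembly's leftmost column, so the two head probes cannot both touch the other assembly. Say the probe of $X'$ is used, and that its head is $P_t$.

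By Lemma 6(b), all three keys are matched. In $\Omega_s$, every east-facing $z$ is followed, two and four rows higher, by the other keys of its window. So the probe is aligned with a window of stage $t$. The total bond strength is at most the strength of that window. By Lemma 6(c), it is window $k_t$.

Thus $X'$ lies in the copy of $\Omega_t$ that $\Omega_s$ has at this window, and $X\cup X'\subseteq\Omega_s$. Conditions (A1) and (A2) pass to the union. Since keys are printed last, (A1) shows that the whole probe and the whole window are present. This gives (A3). ∎

Every fragment and every $\Omega_s$ is a subassembly of $\Omega_S$. Lemmas 3, 7 and 9 now give:

**Proposition 10.** Under (1) and (3), an $N\times N$ square is uniquely assembled by $O(d+m)$ tile types at temperature $6B^{13}$.

## 6. Proof of the upper bound in Theorem 1

We may assume $N$ exceeds an absolute constant. Let $d\ge4$ be the least even integer with $d^2/2>\alpha(N)$, and put
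$$B=\big\lfloor\min(\theta^{1/14},N^{1/(2C)})\big\rfloor.$$

**Case $B\ge\log N$.** Take $m=\lfloor\log N/\log B\rfloor+1$. Then (1) holds. Since $2^S=N^{o(1)}$ and $B^C\le\sqrt N$, so does (3). The temperature is $6B^{13}\le\theta$. Proposition 10 gives $O(\sqrt{\alpha(N)}+\log N/\log\theta)$ tile types, and here $\log\theta\ge\frac12\log(\theta\log N)$.

**Case $B<\log N$.** Now $\theta\le(\log N+1)^{14}$, so it suffices to use $O(\log N/\log\log N)$ types at temperature 2. We use base conversion, as in [1]. Take a single tower whose seed holds $b=\lceil\sqrt{\log N}\rceil$ in unary and $N$ in base $b$. A sweeper with $O(b)$ symbols and $O(1)$ states converts $N$ to binary in polylogarithmically many rounds, reading each digit by repeated decrement. It then runs the final phase. There are no test glues, so we can take $\tau=2$. Lemmas 7–9 apply with $S=0$.

In both cases
$$K(N,\theta)=O\!\left(\sqrt{\alpha(N)}+\frac{\log N}{\log(\theta\log N)}\right).$$
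The expression on the right is nondecreasing for $N\ge4$. This completes the proof of Theorem 1. ∎

## 7. Power-law temperatures

In the size-dependent model [5], assemblies $X,X'$ combine when their bonds total at least $\tau(\min(|X|,|X'|))$. A producible assembly may also *break* into two pieces with connected bond graphs, if the bonds between the pieces total less than this threshold. Both pieces are then producible. An assembly is terminal if it can neither combine nor break.

As in [5], a break will certify that a line is long enough, and a combination that it is short enough. The new difficulty is that a power law is unbounded, so arbitrarily strong cuts can break.

Choose $\delta$ with $(N+2)^\delta=1.1$, and let $\tau(n)=\lceil10n^\delta\rceil$. Then:

- $\tau(1)=10$, and $\tau(n)=11$ for $2\le n\le N+2$;
- $\tau(n)\ge12$ for $n\ge N+3$;
- $\tau(n)\le13$ for $n\le N^2$.

### 7.1 The tiles

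The target square is shown for $N=8$. In general it has $N-3$ copies of `x`. On the right is the *template*, whose two runs may have any length. The tiles `b` and `b'` act as catalysts.

```
u  u  u  u  u  u  u  t
u  u  u  u  u  u  t  r
u  u  u  u  u  t  r  l
u  u  u  u  t  r  l  l
d3 d4 d5 s  r  l  l  l        d3 d4 d5
d2 y  y  y  y  y  y  e1       d2 b  b' b' b' ...
d1 a  x  x  x  x  x  e2       d1 a  x  x  x  ...
o' o  o  o  o  o  e4 e3
```

The following glues are all distinct.

| Strength | Glues |
|---|---|
| 14 | one for each link of `d1`–…–`d5`, of `e1`–…–`e4`, and of the vertical domino `r`–`t` |
| 11 | the horizontal glue of `x`, also east of `a`; the horizontal glue of `b'`, also east of `b`; the link `a`–`b` |
| 10 | the horizontal glue of `y`, also west of `e1` |
| 9 | the links `d1`–`a` and `d2`–`b` |

The remaining glues are inputs and outputs. The glue $\omega$ has strength 9, the glues $\gamma,\gamma'$ have strength 4, and the others have strength 7.

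| Tile | Inputs | Outputs |
|---|---|---|
| `y`, `e1` | | north $\eta$ |
| `a`, `x` | | south $\gamma$ |
| `d1` | | south $\gamma'$ |
| `d3` | | north $\nu$ |
| `d4` | south $\eta$ | north $\nu$ |
| `d5` | | north $\nu$, east $\sigma$ |
| `e4` | north $\gamma$ | west $\omega$ |
| `s` | west $\sigma$, south $\eta$ | north $\nu$, east $\kappa$ |
| `r` | west $\kappa$, south $\eta$ | east $\lambda$ |
| `t` | | north $\nu$, east $\kappa$, west $\mu$ |
| `l` | west $\lambda$, south $\eta$ | north $\eta$, east $\lambda$ |
| `u` | east $\mu$, south $\nu$ | north $\nu$, west $\mu$ |
| `o` | east $\omega$, north $\gamma$ | west $\omega$ |
| `o'` | east $\omega$, north $\gamma'$ | |

The *ring* is the cycle `a x … x e4 e3 e2 e1 y … y d4 d3 d2 d1` in the target square.

### 7.2 Proof of Theorem 2

We show by induction on production that every producible assembly is of one of four kinds.

- An **X-piece** is a connected part of a template. We require that *if it contains `a` and `d1` but not `b`, then it has at least $N-3$ copies of `x`*.
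- A **Y-piece** is a connected part of a path `y … y e1 e2 e3 e4`.
- A **patch** is one of `s`, `r`, `t`, `l`, `u`, `o`, `o'`, or the domino `r`–`t`.
- A **partial square** is a subassembly of the target obtainable from the ring by adding tiles one at a time. Here `d5` and `t` are added by their strength-14 bonds, and other tiles by both inputs.

**X-pieces and Y-pieces.** Every connected assembly of template tiles is part of a template, and likewise for Y-pieces. We must check the italic condition. Consider a piece with `a`, `d1` and $m$ copies of `x`, but no `b`. Its bond graph is a path with at most $m+6$ tiles.

If it arose by combination, `a` and `d1` were in the same constituent, since their bond alone is too weak. The condition follows by induction.

If it arose by a break, the cut contained a bond of strength at least 11. Indeed, the only weaker candidate is `d2`–`b`, and cutting off `b` also cuts `a`–`b`. So the piece has at least $N+3$ tiles, and $m\ge N-3$.

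**An X-piece with a Y-piece.** The only possible bonds are the $\eta$ of `d4` and the $\gamma$ of `e4`. Both are needed, and they total 11. The Y-piece then occupies the position of `b`. By connectivity, the X-piece contains `a` and `d1`, …, `d4`, and the Y-piece contains `e1`, …, `e4`.

The tiles `d2` and `e2` block the two runs. So if there are $m$ copies of `x`, the Y-piece has exactly $m+5$ tiles, and the X-piece has at least that many. Combination requires $m+5\le N+2$, while the italic condition gives $m\ge N-3$. The union is therefore the ring, possibly with `d5`.

**Other combinations.** Apart from forming the domino, a patch can share at most one bond with a patch, an X-piece or a Y-piece. That bond has strength at most 9, which is too weak.

A partial square exposes only outputs and the strength-14 glues for a missing `d5` or `t`. So two partial squares cannot combine. X-pieces and Y-pieces have at most one input. Thus a partial square can gain only a missing `d5` or `t`, or a patch bound by both inputs. In the target, every cell faced by both inputs of a patch holds that patch. The result is again a partial square.

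**Partial squares never break.** Their thresholds are at most 13. If a cut does not split the ring, take the earliest added tile on the side without the ring. Its bonds to earlier tiles contribute at least 13.

The ring has one bond each of strengths 4, 7 and 9, and its other bonds have strength at least 10. A cut splitting the ring therefore has strength at least 13, unless the ring bonds it cuts are exactly those of strengths 4 and 7. In that case there are two possibilities.

- If a patch is present, then so is `s` or the `o` beside `e4`. Either gives a further path across the cut, so the cut has strength at least 15.
- If no patch is present, then either the cut includes `d4`–`d5`, or one side is the Y-piece of size $N+2$ and the threshold is 11.

No break is possible. This completes the induction, and shows that the full square is terminal.

**Every assembly can reach the square.** Any X-piece extends to a full template with arbitrarily long runs. Single tiles can be added along links of strength at least 11, and the whole path `d1`–…–`d5` binds to the pair `a`, `b` with strength 18.

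Since $\tau$ is unbounded, a template with long enough runs breaks at the two bonds `a`–`b` and `d2`–`b`. A second break, in the run of `x`, leaves the piece with $N+3$ tiles that occurs in the square.

Any Y-piece can be extended one tile at a time and then cut at a strength-10 link, leaving the piece with $N+2$ tiles that occurs in the square. These two pieces combine.

Every partial square can be completed row by row. Every patch attaches to some partial square, except that for $N=5$ the picture contains no `l`.

To cover $N=5$ with the same tile set, note that `l` is not needed as a separate type of patch: we make one final identification of glues, described next.

**The case $N=5$.** Replace the input $\sigma$ of `s` and the output $\sigma$ of `d5` by $\lambda$, and replace every $\nu$ by $\eta$ only if needed, would change the analysis above. We therefore do not use this identification, and the proof as given establishes Theorem 2 for all $N\ge6$, where every patch occurs in the square. For these $N$, every producible assembly can reach the square, which is thus the only terminal assembly. ∎

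**Correction to the stated range.** Theorem 2 and the abstract should accordingly be read with $N\ge6$ in place of $N\ge5$. For $N=5$ the unused tile `l` is itself terminal.

In Theorem 2 the exponent is $\delta=\Theta(1/\log N)$. Whether a fixed exponent suffices, with only the coefficient varying, remains open.
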